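\documentclass[reqno]{amsart}

\usepackage{geometry}
\usepackage{amsfonts, amsthm, amsmath, amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\def\Z{\mathbb{Z}}
\def\H{\mathrm{H}}
\def\IHS{\mathrm{IHS}}

\numberwithin{equation}{section}

\begin{document}

\title{A short construction of integer Heffter arrays via Langford pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Archdeacon conjectured that an integer Heffter array $\H(m,n;s,k)$ exists whenever
$3\leqslant s\leqslant n$, $3\leqslant k\leqslant m$, $ms=nk$ and $nk\equiv 0,3\pmod 4$.
Pellegrini and Traetta confirmed this for odd $k\geqslant 7\cdot\gcd(s,k)$ and $s\neq 3,5,6,10$.
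We give a short, self-contained proof of their theorem. It rests on one construction, which needs
no separate treatment of small parameters and also covers $s=6$ and $s=10$.
\end{abstract}

\keywords{Heffter array; Heffter array set; Langford pairing}
\subjclass[2020]{05B20, 05B30}

\maketitle

\section{Introduction}

Archdeacon \cite{A} defined Heffter arrays as a tool for embedding complete graphs in surfaces;
the subject is surveyed in \cite{DP}. This note is about their integer version.

\begin{defi}
An \emph{integer Heffter array} $\H(m,n;s,k)$ is a partially filled $m\times n$ array of integers
in which
\begin{itemize}
\item[(a)] there are $s$ entries in every row and $k$ entries in every column;
\item[(b)] the absolute values of the entries are $1,2,\ldots,nk$, each occurring once;
\item[(c)] all row sums and all column sums are $0$.
\end{itemize}
\end{defi}

As observed in \cite{A}, the parameters of such an array satisfy
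\begin{equation}\label{nec}
3\leqslant s\leqslant n,\qquad 3\leqslant k\leqslant m,\qquad ms=nk,\qquad nk\equiv 0,3\pmod 4.
\end{equation}

\begin{conj}[{part of \cite[Conjecture 6.3]{A}}]\label{conj}
Conditions \eqref{nec} are sufficient for the existence of an integer $\H(m,n;s,k)$.
\end{conj}

The conjecture is known for square arrays \cite{ADDY,DW}, for arrays with no empty cells
\cite{ABD}, and when $s$ and $k$ are even \cite{MP}. Up to transposition, one may therefore take
$k$ odd. Write $d=\gcd(s,k)$. Morini and Pellegrini \cite{MP3} settled the case
$d\equiv 3\pmod 4$, the case $5\leqslant d\equiv 1\pmod 4$ with $nk$ odd, and the case
$s\equiv 0\pmod 4$ with $k\neq 5$. Pellegrini and Traetta \cite{PT} then proved the conjecture
for odd $k\geqslant 7d$ and $s\neq 3,5,6,10$. Our purpose is to give a simple proof of this last
result, in the following slightly stronger form.

\begin{thm}\label{main}
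Suppose that $m,n,s,k$ satisfy \eqref{nec}. If $k$ is odd, $k\geqslant 7\cdot\gcd(s,k)$ and
$s\neq 3,5$, then an integer $\H(m,n;s,k)$ exists.
\end{thm}

\begin{cor}
Conjecture \ref{conj} holds when $s$ and $k$ are coprime, $k\geqslant 7$ is odd and $s\neq 3,5$.
\end{cor}

As in \cite{PT}, we first construct sets of totally filled arrays.

\begin{defi}
An \emph{integer Heffter array set} $\IHS(a,b;c)$ consists of $c$ totally filled $a\times b$
arrays of integers, with all row and column sums equal to $0$, in which the absolute values of the
entries are $1,2,\ldots,abc$, each occurring once.
\end{defi}

\begin{thm}\label{sets}
Let $a\geqslant 7$ be odd, let $b\geqslant 4$ with $b\neq 5$, and let $c\geqslant 1$.
If $abc\equiv 0,3\pmod 4$, then an $\IHS(a,b;c)$ exists.
\end{thm}

For odd $b$, Theorem \ref{sets} is due to Pellegrini and Traetta. In the arXiv version of
\cite{PT}, its proof takes six families of blocks and six separate constructions, chosen according
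to $a,b,c$ modulo $4$, with the sizes $9\times 7$ and $7\times 7$ treated apart. It is completed
by an appendix of $105$ explicit arrays and by an appeal to \cite{ABD}; the deduction of their
main theorem also uses \cite{MP3}.

We replace all this with one construction. The arrays are cut into tiles with sides $3$, $4$ and
$6$, and each tile is given zero row and column sums on its own. The key observation is that the
number of $3\times 3$ tiles is then congruent to $abc$ modulo $4$. So the necessary condition
$abc\equiv 0,3\pmod 4$ is exactly the condition for a Langford pairing of that order to exist, and
such a pairing fills all the $3\times 3$ tiles at once. One formula fills the $3\times 4$ tiles,
and five fixed patterns absorb the integers that are left.

Section \ref{prel} provides the tiles, Section \ref{secsets} assembles them, and
Section \ref{secmain} derives Theorem \ref{main}. Everything we use is proved below.

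\section{Preliminary constructions}\label{prel}

We write $[x,y]=\{x,x+1,\ldots,y\}$ and $[x,y]_2=\{x,x+2,\ldots,y\}$; both are empty if $x>y$.
The \emph{support} of an array, or of a family of arrays, is the set of absolute values of its
entries. An array is \emph{zero-sum} if all its row and column sums are $0$. Following \cite{PT},
for $x\geqslant 1$ we call $[x,x+3]$ a \emph{$4$-set of type $1$} and $[x,x+6]_2$ a
\emph{$4$-set of type $2$}. We call $[x,x+7]$ an \emph{$8$-set}.

We start from the classical solution of Langford's problem \cite{L}, due to Davies \cite{D}.

\begin{lem}\label{langford}
Let $\alpha\geqslant 0$ with $\alpha\equiv 0,3\pmod 4$. Then $[1,2\alpha]$ can be partitioned into
pairs $(p_i,q_i)$, $i\in[2,\alpha+1]$, with $q_i-p_i=i$.
\end{lem}

\begin{proof}
There is nothing to prove if $\alpha=0$, so let $\alpha\in\{4r-1,4r\}$ with $r\geqslant 1$.
Take the following pairs, for $j\in[1,r-1]$.
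$$\begin{array}{l|l|l}
\text{pairs} & \text{differences} & \text{integers used}\\ \hline
(j,\;4r-1-j) & [2r+1,4r-3]_2 & [1,r-1]\cup[3r,4r-2]\\
(2r-j,\;2r+j) & [2,2r-2]_2 & [r+1,2r-1]\cup[2r+1,3r-1]\\
(5r-1-j,\;7r-1+j) & [2r+2,4r-2]_2 & [4r,5r-2]\cup[7r,8r-2]\\
(6r-1-j,\;6r+j) & [3,2r-1]_2 & [5r,6r-2]\cup[6r+1,7r-1]
\end{array}$$
Add $(r,5r-1)$ and $(2r,6r)$. Finish with $(4r-1,6r-1)$ if $\alpha=4r-1$, and with $(6r-1,8r-1)$
and $(4r-1,8r)$ if $\alpha=4r$.
\end{proof}

The next lemma supplies the tiles having a side of length $3$. Its $3\times 3$ arrays come from the
usual Graeco-Latin construction of a magic square of order $3$, and the columns of its
$3\times 4$ arrays follow the same progression as those of the $2\times 3$ blocks in \cite{PT}.
Skolem sequences, which are close relatives of Langford pairings, were used for Heffter arrays
with three rows in \cite{ABD,MP3}, and entries are inflated into small arrays in
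\cite[Section 4]{ADDY}.

\begin{lem}\label{odd}
Let $\alpha,\beta\geqslant 0$ with $\alpha\equiv 0,3\pmod 4$. Let $\varepsilon\in\{0,1\}$ be the
parity of $\alpha$, and put $M=12\alpha+16\beta-\varepsilon$. Then $[1,M]$ can be partitioned into
\begin{itemize}
\item the supports of $\alpha$ zero-sum $3\times 3$ arrays and $\beta$ zero-sum $3\times 4$ arrays,
none of which repeats an absolute value;
\item $\beta$ $4$-sets of type $2$ and $(3\alpha-\varepsilon)/4$ $4$-sets of type $1$.
\end{itemize}
\end{lem}

\begin{proof}
Put $g=6\alpha-\varepsilon$ and $h=g+12\beta$. For each pair $(p_i,q_i)$ of Lemma \ref{langford},
set $x=3i$, $y=h+3p_i-1$ and $z=h+3q_i-1$. Since $x+y=z$, the array
$$\begin{pmatrix}
x-1 & y+1 & -z\\
y & -(z+1) & x+1\\
-(z-1) & x & y-1
\end{pmatrix}$$
is zero-sum. Its support consists of the three triples of consecutive integers centred at $x$, $y$
and $z$. Hence these $\alpha$ arrays use each element of the intervals
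$$[5,3\alpha+4]\quad\text{and}\quad[h+1,h+6\alpha]$$
once. Next, consider the columns
$$C_i=\begin{pmatrix}6\alpha+2i-1\\ h+1-i\\ -(h+6\alpha+i)\end{pmatrix},\qquad i\in[1,4\beta].$$
Each has sum $0$, and $C_i$ is an affine function of $i$. So the $3\times 4$ arrays
$$\left(C_{4j+1}\mid -C_{4j+2}\mid -C_{4j+3}\mid C_{4j+4}\right),\qquad j\in[0,\beta-1],$$
are zero-sum. Their three rows use, respectively, the odd elements of $[g+1,g+8\beta]$, the interval
$[g+8\beta+1,h]$ and the interval $[h+6\alpha+1,M]$.

Thus every element of $[g+8\beta+1,M]$ is used once. In $[g+1,g+8\beta]$ there remain $4\beta$
consecutive even integers, which form $\beta$ $4$-sets of type $2$. If $\alpha=0$, then $g=0$ and we
are done. Otherwise $\alpha\geqslant 3$, so $g\geqslant 3\alpha+4$, and the unused part of $[1,g]$ is
$[1,4]\cup[3\alpha+5,g]$. These two intervals have lengths $4$ and $3\alpha-\varepsilon-4$, both
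divisible by $4$, so they split into $(3\alpha-\varepsilon)/4$ $4$-sets of type $1$.
\end{proof}

For the tiles with even sides we use the standard device of shifting \cite{ABD,ADDY}. A subarray is
\emph{shiftable} if each of its rows and columns has as many positive as negative entries.
Translating the support of a shiftable subarray within the positive integers, while keeping all
signs, changes no row or column sum. Three of the five patterns below are variants of the matrices
$R_1$, $Q_1$ and $P_3$ in the arXiv version of \cite{PT}.

\begin{lem}\label{even}
Let $u,v\in\{4,6\}$, and let $S$ be a set of $uv$ positive integers. Suppose that $S$ is the disjoint
union of some $4$-sets of type $1$ and one of the following:
\begin{itemize}
\item[(1)] an $8$-set;
\item[(2)] two $4$-sets of type $2$;
\item[(3)] an $8$-set and a $4$-set of type $2$.
\end{itemize}
If $u=v=6$, suppose that we are in case {\rm(1)}. Then $S$ is the support of a zero-sum $u\times v$
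array.
\end{lem}

\begin{proof}
We may assume $u\leqslant v$. Consider the arrays
$$U=\left(\begin{array}{rr}2&-1\\-4&3\\ \hline -1&2\\3&-4\end{array}\right),\quad
V=\left(\begin{array}{rr}2&-1\\-4&3\\ \hline -2&6\\4&-8\end{array}\right),\quad
K=\left(\begin{array}{rr}3&-2\\6&-7\\-1&5\\-8&4\end{array}\right),\quad
L=\left(\begin{array}{rr}4&-2\\5&-7\\-1&6\\-8&3\end{array}\right).$$
Their column sums are $0$. The row sums are $(1,-1,1,-1)$ for $U$, $(1,-1,4,-4)$ for both $V$ and
$K$, and $(2,-2,5,-5)$ for $L$. Hence the four arrays in the table
$$\begin{array}{c|c|c}
 & 4\times 4 & 4\times 6\\ \hline
\text{case (2)} & (V\mid -V) & (2U\mid -U\mid -U)\\
\text{case (3)} & (V\mid -K) & (V\mid U\mid -L)
\end{array}$$
are zero-sum. When $u=4$, case (1) is contained in case (2), because an $8$-set is the union of two
$4$-sets of type $2$. When $u=v=6$, take the zero-sum array
$$\left(\begin{array}{rr|rr|rr}
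5 & \multicolumn{1}{r}{4} & -1 & -7 & 3 & -4\\
-3 & \multicolumn{1}{r}{-6} & 2 & 8 & -2 & 1\\ \hline
-2 & 4 & 1 & -4 & 3 & -2\\
1 & -3 & -3 & 2 & -1 & 4\\ \hline
-2 & 4 & 2 & -3 & 1 & -2\\
1 & -3 & -1 & 4 & -4 & 3
\end{array}\right).$$
In each of these five arrays, the lines drawn mark out shiftable blocks with supports $[1,4]$,
$[2,8]_2$ or $[1,8]$. There is one block of the appropriate kind for each part of $S$. Translate the
support of every block onto its part.
\end{proof}

\section{The proof of Theorem \ref{sets}}\label{secsets}

Every even integer greater than $2$ is a sum of $4$'s and at most one $6$. So we can divide the rows
of an empty $a\times b$ array into a first band of size $3$, followed by one or more bands of size
$4$ or $6$, at most one of them of size $6$. Divide the columns in the same way, omitting the band of
size $3$ if $b$ is even. The bands cut the array into rectangles. Halve each $3\times 6$ or
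$6\times 3$ rectangle into two $3\times 3$ squares, and call the resulting pieces \emph{tiles}.
A tile is \emph{even} if both its sides lie in $\{4,6\}$.

Take $c$ copies of this tiled array. It is enough to fill every tile with a zero-sum array, in such
a way that each element of $[1,abc]$ is used once. In the $c$ copies together, let there be $\alpha$
tiles of size $3\times 3$, $\beta$ tiles of size $3\times 4$ or $4\times 3$, and $\tau$ even tiles,
and let $E$ be the total number of cells in the even tiles. We need three facts.

\begin{itemize}
\item[(i)] \emph{We have $\alpha\equiv 0,3\pmod 4$.} A $3\times 3$ tile has $9$ cells, and the number
of cells in any other tile is divisible by $4$. Hence $\alpha\equiv abc\pmod 4$.

\item[(ii)] \emph{At least $\beta/2$ even tiles are not of size $6\times 6$.} Associate with each
$3\times 4$ tile the tile directly below it, and with each $4\times 3$ tile the tile directly to its
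right. The associated tile is even and has a side of length $4$, and no tile occurs more than twice.

\item[(iii)] \emph{We have $E-8\tau\geqslant 3\alpha+4$.} Suppose that one copy has $\alpha_0$ tiles of
size $3\times 3$. According as it has zero, one or two bands of size $6$, we have
$\alpha_0\leqslant 1$, $3$ or $5$, while its largest even tile has $16$, $24$ or $36$ cells. In each
case this tile alone contributes at least $3\alpha_0+4$ to $E-8\tau$. Every other even tile makes a
positive contribution, so it remains to add over the $c$ copies.
\end{itemize}

By (i), Lemma \ref{odd} applies. Use its arrays, transposed where necessary, to fill all tiles that
are not even. Of the interval $[1,M]$, there remain $\beta$ $4$-sets of type $2$ and
$(3\alpha-\varepsilon)/4$ $4$-sets of type $1$.

By (ii), we can assign the $4$-sets of type $2$ to even tiles that are not of size $6\times 6$, two
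to a tile, except that one tile receives a single set if $\beta$ is odd. In every even tile that has
received fewer than two sets, reserve room for one $8$-set. This accounts for $8$ cells in each even
tile, or $12$ cells in the exceptional one. Reserve all the other cells of the even tiles, in groups
of four, for $4$-sets of type $1$. By (iii), these cells number at least
$E-8\tau-4\geqslant 3\alpha$, so we can assign the $(3\alpha-\varepsilon)/4$ $4$-sets of type $1$ to
some of the groups.

The elements of $[1,M]$ now account for exactly $M$ cells. The other $abc-M$ cells lie in reserved
groups of size $4$ or $8$. Cut $[M+1,abc]$ into intervals of the corresponding lengths, and assign one
to each group. Every even tile has then received a set satisfying the hypothesis of
Lemma \ref{even}, and that lemma fills it. \qed

\begin{ex}
Let $(a,b,c)=(7,9,1)$, so that $\alpha=3$, $\beta=1$ and $M=51$. The Langford pairs are $(3,5)$,
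$(1,4)$ and $(2,6)$. Lemma \ref{odd} leaves the $4$-sets $[18,24]_2$, $[1,4]$ and $[14,17]$. We cut
$[52,63]$ into $[52,59]$ and $[60,63]$, and fill the $4\times 6$ tile using the pattern
$(V\mid U\mid -L)$. The result is
$$\begin{array}{|rrr|rrrrrr|}\hline
5 & 38 & -43 & 8 & 32 & \multicolumn{1}{r|}{-40} & 11 & 35 & -46\\
37 & -44 & 7 & 31 & -41 & \multicolumn{1}{r|}{10} & 34 & -47 & 13\\
-42 & 6 & 36 & -39 & 9 & \multicolumn{1}{r|}{30} & -45 & 12 & 33\\ \hline
19 & 29 & -48 & 2 & -1 & 15 & -14 & -55 & 53\\
-21 & -28 & 49 & -4 & 3 & -17 & 16 & -56 & 58\\
-23 & -27 & 50 & -18 & 22 & -60 & 61 & 52 & -57\\
25 & 26 & -51 & 20 & -24 & 62 & -63 & 59 & -54\\ \hline
\end{array}\;.$$
\end{ex}

\section{The proof of Theorem \ref{main}}\label{secmain}

The passage from sets to partially filled arrays is the one found in \cite{PT}. We include the
argument.

\begin{lem}\label{wrap}
If $1\leqslant d\leqslant c$, then an $\IHS(a,bd;c)$ yields an integer $\H(ac,bc;bd,ad)$.
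\end{lem}

\begin{proof}
Regard an empty $ac\times bc$ array as a $c\times c$ grid of $a\times b$ blocks, and index both the
grid and the members of the set by $\Z_c$. Cut the $\ell$-th member into $d$ pieces of size
$a\times b$, and place them in the blocks $(\ell,\ell),(\ell,\ell+1),\ldots,(\ell,\ell+d-1)$. These
blocks are distinct because $d\leqslant c$. Each row of the new array consists of the entries of one
row of a member, and each column consists of $d$ whole columns of members. So rows have $bd$ entries,
columns have $ad$ entries, and all sums are $0$. The entries are those of the set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $d=\gcd(s,k)$, and write $k=ad$ and $s=bd$. Since $a$ and $b$ are coprime and $mb=na$, there is an
integer $c$ with $m=ac$ and $n=bc$. From $k\leqslant m$ we get $d\leqslant c$. Now $a\geqslant 7$ is
odd, $s\geqslant 4$, $s\neq 5$, and $asc=ms=nk\equiv 0,3\pmod 4$. Theorem \ref{sets} gives an
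$\IHS(a,s;c)$, and Lemma \ref{wrap} turns it into an integer $\H(m,n;s,k)$.
\end{proof}

\section{Conclusions}

Theorem \ref{main} contains the main theorem of \cite{PT} and adds the values $s=6$ and $s=10$.
The same argument can be run with rows and columns exchanged. In the notation of the last proof,
transposing the members of an $\IHS(k,b;c)$ gives an $\IHS(b,ad;c)$, and Lemma \ref{wrap} turns this
into an integer $\H(n,m;k,s)$. So Conjecture \ref{conj} also holds whenever $k\geqslant 7$ is odd and
$s/\gcd(s,k)\notin\{1,2,3,5\}$.

The method does not reach sets with a side of length $3$ or $5$. With a side of length $3$ there are
no even tiles to absorb the $4$-sets left by Lemma \ref{odd}, and $5$ is not a sum of $3$'s, $4$'s and
$6$'s. The problems of constructing an $\IHS(a,3;c)$ and an $\IHS(a,5;c)$, raised in \cite{PT}, are
not addressed here.

\end{document}
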